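# EXISTENCE OF NORMING SEQUENCES FOR THE LIL IN BANACH SPACE

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Heyde, Rogozin and Kesten, a real random walk centered at its medians can be normed so as to have a finite positive almost sure limsup exactly when its steps are in the domain of partial attraction of the normal law. We solve the corresponding existence problem in every separable Banach space, for every centering and without moment assumptions. We show, in terms of type and cotype, how far the answer is determined by the law of the norm of a step, and we find exactly which polynomial growth can be demanded of the norming sequence. We also characterize the laws that admit a regular norming sequence, in particular one of the form $\sqrt{nh(n)}$ with $h$ slowly varying. This last criterion involves the weak truncated variance and is explicit in type 2 spaces.

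## 1. Introduction

Throughout, $X,X_1,X_2,\ldots$ are i.i.d. random vectors in a real separable Banach space $B$, $X$ is not almost surely constant, and $S_n=X_1+\cdots+X_n$. We write $B_1^*$ for the dual unit ball and $LLt=\log\log(t\vee e^e)$. A *centering* is any sequence $\{\delta_n\}$ in $B$. A *norming sequence* is a non-decreasing sequence of positive numbers $\gamma_n\to\infty$. By the zero-one law,
$$\Lambda(\gamma)=\limsup_{n\to\infty}\|S_n-\delta_n\|/\gamma_n$$
is almost surely constant. We say that $X$ has *LIL behavior* with respect to $\{\delta_n\}$ if $0<\Lambda(\gamma)<\infty$ for some norming sequence. After rescaling one then has $\Lambda(\gamma)=1$.

On the line, the laws with LIL behavior were identified by Rogozin (1968) and Heyde (1969), who proved the necessity in the following theorem, and by Kesten (1972), who proved the sufficiency.

**Theorem A.** *Let $X$ be real-valued and let $\delta_n$ be a median of $S_n$. Then $X$ has LIL behavior if and only if*
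$$\liminf_{t\to\infty}\frac{t^2\,\mathbb P\{|X|>t\}}{\mathbb E X^2I\{|X|\le t\}}=0. \tag{1.1}$$
*In this case, given $a<1/2$, one can choose $\gamma_n$ so that $\gamma_n/n^a$ is non-decreasing.*

Condition (1.1) is Lévy's criterion for the domain of partial attraction of the normal law. Pruitt (1981) treated other centerings and the one-sided problem.

The closest earlier work in infinite dimensions is that of Kuelbs and Zinn (1983). They related LIL behavior to convergence to Gaussian limits and solved some of the problems posed by Kesten. On the line, and in Hilbert or type 2 spaces, parts of Theorems 1–3 below overlap with these papers, and we claim no priority for those special cases.

For a *prescribed* norming sequence much is known in general Banach spaces. We refer to Ledoux and Talagrand (1988) for $\sqrt{nLLn}$, to Kuelbs (1985) and Einmahl (1993) for the sequence introduced by Klass (1976), and to Einmahl and Li (2008) for general regular sequences. As far as we know, however, the following question has had no answer valid in all Banach spaces.

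*For which $X$ does some norming sequence give $0<\Lambda(\gamma)<\infty$?*

A second question goes back to Feller (1968).

*For which $X$ can the norming sequence be chosen regular?*

This is delicate even on the line. For the density $|x|^{-3}$, $|x|\ge1$, which was discussed by Feller and by Pruitt, a sequence of the form $\sqrt{nh(n)}$ with $h$ slowly varying was found only by Einmahl and Li (2005). We answer both questions by necessary and sufficient conditions.

## 2. Statement of main results

Put $G(t)=\mathbb P\{\|X\|>t\}$. Given a centering, let $\mu_n$ be the smallest median of $\|S_n-\delta_n\|$.

**Theorem 1.** *For every $X$ and every centering the following are equivalent.*

*(a) $X$ has LIL behavior with respect to $\{\delta_n\}$.*

*(b) $\liminf_{n\to\infty}nG(3\mu_n)=0$.*

*(c) There is no constant $C$ such that*
$$\mathbb P\{\|S_n-\delta_n\|>t\}\le C\,nG(2t),\qquad n\ge1,\ t>0. \tag{2.1}$$

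*If these conditions fail, then for every norming sequence*
$$\Lambda(\gamma)=0\ \text{ or }\ \infty\quad\text{according as}\quad\sum_nG(\gamma_n)<\infty\ \text{ or }\ =\infty. \tag{2.2}$$

Thus every random walk either has LIL behavior or obeys the zero-infinity test of Feller (1946) for all monotone sequences.

We say that $X$ has *intrinsic* LIL behavior if it has LIL behavior with respect to every centering. We shall see that (2.1) forces $G(t)\le C'G(2t)$. By the weak symmetrization inequalities, it is therefore enough to test the centering $\delta_n=0$ if $X$ is symmetric, and the medians if $X$ is real-valued.

Next we ask how much is decided by the law of $\|X\|$. Let $p(B)$ be the supremum of the types of $B$ and $q(B)$ the infimum of its cotypes. For $r>0$ consider the condition
$$\liminf_{t\to\infty}\frac{t^rG(t)}{\mathbb E\|X\|^rI\{\|X\|\le t\}}=0. \tag{$D_r$}$$

**Theorem 2.** *(a) Intrinsic LIL behavior implies $(D_{p(B)})$. Conversely, every law on $(0,\infty)$ satisfying $(D_{p(B)})$ is the law of $\|X\|$ for some symmetric $B$-valued $X$ with intrinsic LIL behavior.*

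*(b) If $B$ has cotype $q<\infty$, then $(D_q)$ implies intrinsic LIL behavior. If $2\le q<q(B)$, this implication fails for some symmetric $X$.*

Part (b) leaves open only the endpoint $q=q(B)$ for spaces that do not have cotype $q(B)$.

**Corollary 1.** *Lévy's condition $(D_2)$ is necessary for intrinsic LIL behavior in $B$ if and only if $p(B)=2$. If in addition $B$ has cotype 2, it is necessary and sufficient.*

Such spaces need not have type 2. An example is the $\ell_2$-sum of the spaces $\ell_{p_k}^{N_k}$, where $p_k\uparrow2$ and $N_k^{1/p_k-1/2}\to\infty$.

The last assertion of Theorem A has the following exact counterpart.

**Theorem 3.** *Let $B\ne\{0\}$ and $a>0$. The following are equivalent.*

*(a) Whenever a $B$-valued $X$ has LIL behavior with respect to some centering, the norming sequence can be chosen so that $\gamma_n/n^a$ is non-decreasing.*

*(b) Either $a<1/q(B)$, or $\dim B<\infty$ and $a\le1/2$.*

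We turn to the second question and take $\delta_n=0$. For $1\le p<2$, call a norming sequence *$p$-regular* if $\gamma_n/\sqrt n$ is non-decreasing and $\gamma_n/n^{1/p}$ is non-increasing. Set
$$V(t)=\mathbb E\|X\|^2I\{\|X\|\le t\},\qquad H(t)=\sup_{f\in B_1^*}\mathbb Ef^2(X)I\{\|X\|\le t\},$$
and, for $0\le p<2$,
$$\Psi_p(t)=\mathbb E\big[(\|X\|/t)^2\wedge(\|X\|/t)^p\big].$$
The two relevant conditions are
$$\sup_{1\le s\le t}\frac{H(s)\,LL(t/s)}{t^2\Psi_p(t)}=\infty, \tag{$A_p$}$$
$$\liminf_{n\to\infty}\,n\Psi_p(\mathbb E\|S_n\|)=0. \tag{$B_p$}$$

**Theorem 4.** *Let $1\le p<2$ and assume that*
$$S_n/n^{1/p}\to0\quad\text{a.s.} \tag{2.3}$$
*There is a $p$-regular sequence with $\limsup\|S_n\|/\gamma_n=1$ a.s. if and only if $(A_p)$ or $(B_p)$ holds. Otherwise (2.2) is valid for all $p$-regular sequences. If $B$ has type 2, then $(B_p)$ never holds, so that $(A_p)$ alone is necessary and sufficient.*

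Nothing is lost by assuming (2.3). If $\limsup\|S_n\|/n^{1/p}$ is infinite, no $p$-regular sequence can work. If it is finite and positive, a multiple of $n^{1/p}$ works.

Condition (2.3) implies that $\mathbb EX=0$ and $\mathbb E\|X\|^p<\infty$. The converse holds in spaces of type $p$ (de Acosta (1981)), and thus in all spaces if $p=1$.

**Corollary 2.** *There is a non-decreasing slowly varying function $h$ with*
$$\limsup_{n\to\infty}\|S_n\|/\sqrt{nh(n)}=1\quad\text{a.s.} \tag{2.4}$$
*if and only if, for every $p\in[1,2)$, condition (2.3) and one of $(A_p)$, $(B_p)$ hold.*

**Corollary 3.** *Let $\dim B<\infty$. Then (2.4) holds for some such $h$ if and only if $\mathbb EX=0$ and, for every $p\in[1,2)$, we have $\mathbb E\|X\|^p<\infty$ and*
$$\liminf_{t\to\infty}\ t^{2-p}\,\mathbb E\|X\|^pI\{\|X\|>t\}/V(t)=0. \tag{2.5}$$
*This is the case whenever $\mathbb EX=0$ and $V$ is slowly varying.*

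In particular, (2.4) can be achieved for every mean zero law in the domain of attraction of the normal law on the line.

The situation is different in $\ell_2$, with unit vector basis $\{e_j\}$. Let $\mathbb P\{R>t\}=t^{-2}$ for $t\ge1$, and let $X=\pm Re_{\lceil R\rceil}$ with an independent symmetric sign. Here $(D_2)$ holds, so $X$ has LIL behavior. But $H$ is bounded and $t^2\Psi_1(t)\ge2\log t$, so $(A_1)$ fails and no regular norming sequence works.

Sect. 3 contains the inequalities that we need. In Sect. 4 we prove a general result (Theorem 5) which assembles a norming sequence from boundaries that the walk crosses without making a large jump. All our norming sequences come from it. Theorem 1 is proved in Sect. 5, Theorems 2 and 3 in Sect. 6, and Theorem 4 with its corollaries in Sect. 7. The necessity part of Theorem 4 uses an upper bound of Einmahl and Li (2008), which rests on their Fuk–Nagaev inequality with weak variance.

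## 3. Some inequalities

Let $X',X_1',X_2',\ldots$ be an independent copy of $X,X_1,X_2,\ldots$. Put $\tilde X=X-X'$, $\tilde X_n=X_n-X_n'$ and $\tilde S_n=\sum_{i\le n}\tilde X_i$. By $\xi,\xi_1,\xi_2,\ldots$ we denote independent symmetric signs, independent of everything else. The positive constants $c,C$ may change from line to line.

If $Y'$ is an independent copy of a random vector $Y$, then
$$\mathbb P\{\|Y-Y'\|>2t\}\le2\,\mathbb P\{\|Y-x\|>t\}. \tag{3.1}$$
If moreover $\mathbb P\{\|Y-x\|\le r\}\ge1/2$, then
$$\mathbb P\{\|Y-x\|>r+t\}\le2\,\mathbb P\{\|Y-Y'\|>t\}. \tag{3.2}$$
Fix $c_0$ with $G(c_0)\le1/2$, so that $G(t+c_0)\le2\,\mathbb P\{\|\tilde X\|>t\}$. Since $\limsup\|\tilde X_n\|/\gamma_n\le4\Lambda(\gamma)$ a.s., the Borel–Cantelli lemma gives
$$\Lambda(\gamma)<\infty\ \Longrightarrow\ \sum_nG(C\gamma_n)<\infty\ \text{ for some }C. \tag{3.3}$$

**Fact A** (Kleitman (1970); see Bollobás (1986), §4). *If $x_1,\ldots,x_N$ are vectors of norm greater than $t$ in a normed space, then for every $x$,*
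$$\mathbb P\Big\{\Big\|\sum_i\xi_ix_i-x\Big\|\le t\Big\}\le2^{-N}\binom{N}{\lfloor N/2\rfloor}\le(N+1)^{-1/2}.$$

Our first lemma is a standard consequence of Kolmogorov–Rogozin type; compare Kanter (1976).

**Lemma 1.** *If $\mu_m\le t$, then $\mathbb P\{\|\tilde S_n\|>2t\}\le8n/m$ for all $n$. Moreover, $\mu_m\to\infty$.*

**Proof.** We may assume $n\le m$. Let $k=\lfloor m/n\rfloor$. Let $Y_i$ and $Y_i'$, $i\le k$, be the sums of the $X_j$ and of the $X'_j$ over consecutive blocks of length $n$. Then $S_m$ has the same law as
$$\sum_{i\le k}\tfrac12(Y_i+Y_i')+\sum_{i\le k}\tfrac12\xi_i(Y_i-Y_i')+(S_m-S_{kn}).$$
The number $N$ of indices $i$ with $\|Y_i-Y_i'\|>2t$ is binomial with parameters $k$ and $\pi=\mathbb P\{\|\tilde S_n\|>2t\}$. Condition on everything except the corresponding $N$ signs. Fact A gives
$$1/2\le\mathbb E(N+1)^{-1/2}\le\big(\mathbb E(N+1)^{-1}\big)^{1/2}\le(k\pi)^{-1/2}.$$
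Hence $\pi\le4/k\le8n/m$.

If $\mu_m\le t$ for infinitely many $m$, it follows that $\|\tilde S_n\|\le2t$ a.s. for all $n$. This is impossible, as $X$ is not constant. $\Box$

**Fact B** (Hoffmann-Jørgensen; see Ledoux and Talagrand (1991), Proposition 6.7). *For a finite sum $U$ of independent symmetric random vectors $Y_i$,*
$$\mathbb P\{\|U\|>2t+s\}\le4\,\mathbb P\{\|U\|>t\}^2+\mathbb P\{\max_i\|Y_i\|>s\}.$$

For a non-decreasing sequence $g=\{g_n\}$ with values in $(0,\infty]$ put
$$Z(g)=\sup_n\|S_n-\delta_n\|/g_n,\qquad\kappa(g)=\sum_nG(g_n),$$
where $x/\infty=0$ and $G(\infty)=0$.

**Lemma 2.** *If $\mathbb P\{Z(g)>r\}\le1/2$, then*
$$\mathbb P\{Z(g)>5r+2\}\le32\,\mathbb P\{Z(g)>r\}^2+4\kappa(g).$$

**Proof.** By monotone convergence we may restrict the supremum to $n\le N$, where $g_N<\infty$. Give $B^N$ the norm $\max_{n\le N}\|x_n\|/g_n$. The vector $(S_n)_{n\le N}$ is the sum of the independent vectors $(X_iI\{n\ge i\})_{n\le N}$, whose norms are $\|X_i\|/g_i$. Let $\tilde Z$ be the norm of $(\tilde S_n)_{n\le N}$. Fact B and (3.1) give
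$$\mathbb P\{\tilde Z>4r+2\}\le16\,\mathbb P\{Z(g)>r\}^2+2\kappa(g).$$
Now apply (3.2). $\Box$

The next lemma explains the role of $(A_p)$.

**Lemma 3.** *Let $0\le p<2$ and $\mathbb E\|X\|^p<\infty$, and assume $(A_p)$. There are numbers $t_k\to\infty$ and integers $m_k\ge1$ such that $m_k\Psi_p(t_k)\to0$ and, for every centering,*
$$\liminf_{k\to\infty}\mathbb P\big\{\|S_n-\delta_n\|>t_k\sqrt{n/m_k}\ \text{ for some }n\le m_k\big\}\ge1/4.$$

**Proof.** Let $\tilde H(s)=\sup_{f\in B_1^*}\mathbb Ef^2(\tilde X)I\{\|\tilde X\|\le2s\}$. Integrating the inequality $(x-y)^2\ge x^2/2-y^2$ over $\{\|X\|\le s,\ \|X'\|\le c_0\}$, we get $\tilde H(s)\ge H(s)/4-c_0^2$ for $s\ge c_0$. Since $\tilde H$ is non-decreasing and eventually positive, there is an $s_0$ such that $\tilde H(s)\ge cH(s)$ for $s\ge s_0$.

The function $W(t)=t^2\Psi_p(t)$ is non-decreasing, and $H\le V\le W$. Choose pairs $(s,t)=(s_k,t_k)$ with
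$$D:=H(s)LL(t/s)/W(t)\to\infty.$$
We suppress the index $k$. Since $LL(t/s)\ge D$, we have $\ell:=\log(t/s)\to\infty$, and we may assume $s\ge s_0$. Put
$$m=\lceil D^{-1/2}/\Psi_p(t)\rceil,\qquad h=t^2/m.$$
Then $m\Psi_p(t)\to0$ and $h\le D^{-1/2}H(s)LL(t/s)$.

Choose $f\in B_1^*$ so that the symmetric variables $\eta_i=f(\tilde X_i)I\{\|\tilde X_i\|\le2s\}$ have variance $\sigma^2\ge cH(s)$. Then $h/\sigma^2=o(\log\ell)$. For real $n\ge ms/t$ we have
$$\frac{s^2}{\sigma^2n}\le\frac st\cdot\frac h{\sigma^2}=o(e^{-\ell}\log\ell).$$
As $\sigma\le2s$, this shows in particular that $ms/t\to\infty$.

Let $T_n=\sum_{i\le n}\eta_i$, and let $\zeta$ be standard normal. By the Berry–Esseen theorem, for large $k$ and all integers $n\ge ms/t$,
$$\mathbb P\{T_n>6\sqrt{nh}\}\ge\mathbb P\{\zeta>6\sqrt h/\sigma\}-\frac{2s}{\sigma\sqrt n}\ge\ell^{-1/2}.$$
For large $k$ there are at least $\ell$ integers $j$ with $ms/t\le2^j\le m/2$. The increments $T_{2^{j+1}}-T_{2^j}$ are independent. So, with probability at least $1-e^{-\sqrt\ell}$, one of them exceeds $6\sqrt{2^jh}$. In that case $\max_{n\le m}|T_n|/\sqrt{nh}>2$.

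Changing the sign of $\tilde X_i$ on $\{\|\tilde X_i\|>2s\}$ does not alter its law. Therefore
$$\mathbb P\Big\{\max_{n\le m}\|\tilde S_n\|/\sqrt{nh}>2\Big\}\ge\tfrac12\big(1-e^{-\sqrt\ell}\big).$$
An application of (3.1) finishes the proof. $\Box$

**Lemma 4.** *If $\dim B<\infty$, $0\le p<2$ and $\mathbb E\|X\|^p<\infty$, then $(A_p)$ is equivalent to (2.5).*

**Proof.** In finite dimensions $H\le V\le CH$. With $M(t)=\mathbb E\|X\|^pI\{\|X\|>t\}$ we have
$$W(t)=V(t)+t^{2-p}M(t)=(2-p)\int_0^tu^{1-p}M(u)\,du.$$
If (2.5) holds, then for each $k$ there is an $s\ge1$ with $V(s)>0$ and $(ks)^{2-p}M(s)\le V(s)$. It follows that $W(ks)\le2V(s)\le CH(s)$, which gives $(A_p)$.

If (2.5) fails, then $tW'(t)\ge\eta W(t)$ for some $\eta>0$ and almost all $t\ge1$. Hence $H(s)\le W(s)\le(s/t)^\eta W(t)$ for $1\le s\le t$, and $(A_p)$ fails. $\Box$

## 4. A general construction of norming sequences

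Fix a centering. A *barrier* is a non-decreasing sequence $g$ with values in $(0,\infty]$ such that $g_n\to\infty$ and $(S_n-\delta_n)/g_n\to0$ a.s. The last two requirements are automatic if $g_n=\infty$ eventually.

Building a norming sequence from widely separated scales is an idea of Kesten (1972) and Pruitt (1981). In the version below the scale factors are quantiles, so that no asymptotics for tail probabilities are needed.

**Theorem 5.** *Let $g^{(k)}$, $k\ge1$, be barriers such that, for some $\theta>0$,*
$$g_1^{(k)}\to\infty,\qquad\kappa(g^{(k)})\to0,\qquad\liminf_{k\to\infty}\mathbb P\{Z(g^{(k)})>\theta\}>0.$$
*After passing to a subsequence, one can find $\lambda_k\ge\theta$ such that*
$$\gamma_n=\min_k\lambda_kg_n^{(k)}$$
*is a norming sequence with $0<\Lambda(\gamma)<\infty$.*

### 4.1 Choice of the constants

We may assume that $\mathbb P\{Z(g^{(k)})>\theta\}\ge\pi>0$ for all $k$. Put $\pi_k=\pi/(2k)$. We choose inductively the subsequence (which we relabel), the numbers $\lambda_k$, and integers $0=n_0<n_1<\cdots$.

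Given $n_{k-1}$, choose $g=g^{(k)}$ so far out that $\kappa(g)\le2^{-k}$, $g_1\ge k$, and the event
$$E_k=\Big\{\max_{1\le n\le n_{k-1}}(\|S_n\|+\|\delta_n\|)>\theta g_1/4\Big\}$$
has probability at most $2^{-k-1}\pi_k$. Let $\lambda_k$ be a quantile of the finite random variable $Z(g)$ satisfying
$$\mathbb P\{Z(g)>\lambda_k\}\le\pi_k\le\mathbb P\{Z(g)\ge\lambda_k\}. \tag{4.1}$$
Then $\lambda_k\ge\theta$. Finally, since $g$ is a barrier, we can choose $n_k>n_{k-1}$ so that
$$F_k=\Big\{\sup_{n>n_k}\|S_n-\delta_n\|/g_n\ge\lambda_k\Big\}$$
has probability at most $\pi_k/4$.

Since $\lambda_kg_n^{(k)}\ge\theta k$, the minimum defining $\gamma_n$ is attained and $\gamma_n\to\infty$. Clearly $\gamma_n$ is non-decreasing.

### 4.2 The lower bound

The events
$$A_k=\Big\{\|S_n-S_{n_{k-1}}-\delta_n\|\ge\tfrac34\lambda_kg_n^{(k)}\ \text{ for some }n\in(n_{k-1},n_k]\Big\}$$
are independent. Each $A_k$ contains $\{Z(g^{(k)})\ge\lambda_k\}\setminus(E_k\cup F_k)$, so $\mathbb P(A_k)\ge\pi_k/2$. In particular $g^{(k)}_n<\infty$ for $n\le n_{k-1}$, and thus every $\gamma_n$ is finite.

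Almost surely, infinitely many $A_k$ and only finitely many $E_k$ occur. On $A_k\setminus E_k$ there is an $n>n_{k-1}$ with
$$\|S_n-\delta_n\|\ge\tfrac12\lambda_kg_n^{(k)}\ge\tfrac12\gamma_n.$$
Hence $\Lambda(\gamma)\ge1/2$.

### 4.3 The upper bound

By Lemma 2 and (4.1),
$$\sum_k\mathbb P\{Z(g^{(k)})>5\lambda_k+2\}\le\sum_k(32\pi_k^2+4\cdot2^{-k})<\infty.$$
So almost surely, for all but finitely many $k$,
$$\|S_n-\delta_n\|\le(5+2/\theta)\lambda_kg_n^{(k)}\qquad\text{for all }n.$$
For each of the remaining $k$ this inequality holds for large $n$, because $g^{(k)}$ is a barrier. Taking the minimum over $k$ gives $\Lambda(\gamma)\le5+2/\theta$. This proves Theorem 5. $\Box$

## 5. Proof of Theorem 1

**(b) implies (a).** Along a sequence of integers $m$ with $mG(3\mu_m)\to0$, consider the barriers given by $g_n=3\mu_m$ for $n\le m$ and $g_n=\infty$ for $n>m$. We have $\kappa(g)\to0$ and $\mathbb P\{Z(g)\ge1/3\}\ge1/2$. Also $g_1\to\infty$ by Lemma 1. So Theorem 5 applies.

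**If (b) fails, then (2.1) holds.** Suppose that $mG(3\mu_m)\ge c_1>0$ for large $m$. As $\mu_m\to\infty$, the function $G$ is strictly positive.

For large $t$ put $m=\lfloor c_1/(2G(3t))\rfloor$. Then $mG(3t)<mG(3\mu_m)$, so $\mu_m<t$. By Lemma 1, there is a $t_0$ such that
$$\mathbb P\{\|\tilde S_n\|>2t\}\le C\,nG(3t),\qquad n\ge1,\ t\ge t_0. \tag{5.1}$$
For $n=1$ this gives $G(2t+c_0)\le CG(3t)$. Consequently
$$0<G(t)\le CG(2t),\qquad t>0. \tag{5.2}$$
If $t\ge2\mu_n\vee4t_0$, then (3.2), (5.1) and (5.2) yield
$$\mathbb P\{\|S_n-\delta_n\|>t\}\le2\,\mathbb P\{\|\tilde S_n\|>t/2\}\le C\,nG(2t).$$
For the remaining pairs $(n,t)$, the quantity $nG(2t)$ is bounded away from zero, by (5.2) and the failure of (b). This proves (2.1).

**(2.1) implies (2.2), so that (a) fails.** Under (2.1), $G$ is strictly positive, since otherwise $\mu_n$ would be bounded. The case $n=1$ gives $G(t+\|\delta_1\|)\le CG(2t)$, so (5.2) holds. Together with (3.3), this shows that $\Lambda(\gamma)=\infty$ if $\sum_nG(\gamma_n)=\infty$.

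Now let $\sum_nG(\gamma_n)<\infty$. By (5.2), $\sum_nG(\varepsilon\gamma_n)<\infty$ for every $\varepsilon>0$. The terms are monotone, so $nG(\varepsilon\gamma_n)\to0$. By (2.1), $(S_n-\delta_n)/\gamma_n\to0$ in probability.

Let $I_j=\{n:2^{j-1}<\gamma_n\le2^j\}$, which is a finite interval of integers. Let $U_j$ be the largest norm of a partial sum of the $\tilde X_n$, $n\in I_j$. By Lévy's inequality, (3.1) and (2.1),
$$\mathbb P\{U_j>\varepsilon2^j\}\le C|I_j|\,G(\varepsilon2^j)\le C\sum_{n\in I_j}G(\varepsilon\gamma_n).$$
Therefore $U_j=o(2^j)$ a.s. Summing over $j$, we get $\tilde S_n/\gamma_n\to0$ a.s. Since $(S_n-\delta_n)/\gamma_n\to0$ in probability, desymmetrization (Ledoux and Talagrand (1991), Lemma 7.1) gives $\Lambda(\gamma)=0$.

The three implications prove the theorem. $\Box$

## 6. Proofs of Theorems 2 and 3

Put
$$\Phi_r(t)=\mathbb E(\|X\|/t\wedge1)^r=r\int_0^1u^{r-1}G(ut)\,du.$$
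Condition $(D_r)$ says that $\liminf G(t)/\Phi_r(t)=0$. Note that $\Phi_2=\Psi_0$.

**Lemma 5.** *If $(D_r)$ fails, then (5.2) holds, and there is an $\eta\in(0,r)$ such that $\Phi_{r'}\le C_{r'}G$ on $[1,\infty)$ for every $r'>r-\eta$.*

**Proof.** We have $G\ge c\,\Phi_r>0$ on $[1,\infty)$, with $c<1$. The function $U(t)=t^r\Phi_r(t)$ satisfies $tU'(t)=rt^rG(t)\ge\eta U(t)$ for almost all $t\ge1$, where $\eta=rc$. So, for $1\le s\le t$,
$$s^rG(s)\le U(s)\le(s/t)^\eta U(t)\le c^{-1}(s/t)^\eta t^rG(t).$$
Thus $G(s)\le C(t/s)^{r-\eta}G(t)$ whenever $0<s\le t$ and $t\ge1$. Both assertions follow. $\Box$

**Lemma 6.** *Let $B$ have cotype $q<\infty$. If $t_k\to\infty$ and $m_k\Phi_q(t_k)\to\infty$, then for every centering*
$$\liminf_{k\to\infty}\mathbb P\{\|S_{m_k}-\delta_{m_k}\|>t_k\}>0.$$

**Proof.** Integrating over $\{\|X\|\ge2c_0,\ \|X'\|\le c_0\}$, we get
$$\mathbb E(\|\tilde X\|\wedge t)^q\ge2^{-q-1}\big(\mathbb E(\|X\|\wedge t)^q-(2c_0)^q\big).$$
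The left side is also bounded away from zero for $t\ge1$. Hence $\mathbb E(\|\tilde X\|/t\wedge1)^q\ge c\,\Phi_q(t)$ for $t\ge1$.

It follows that the sum $\sum_{i\le m_k}(\|\tilde X_i\|/t_k\wedge1)^q$ has mean tending to infinity. Its variance is at most its mean, so it tends to infinity in probability.

The cotype inequality, together with the Kahane and Paley–Zygmund inequalities, gives
$$\mathbb P\Big\{\Big\|\sum_i\xi_ix_i\Big\|\ge c\Big(\sum_i\|x_i\|^q\Big)^{1/q}\Big\}\ge c$$
for all finite families $\{x_i\}$ in $B$. Applying this conditionally to $x_i=\tilde X_i$, we obtain $\liminf\mathbb P\{\|\tilde S_{m_k}\|>2t_k\}>0$. Now use (3.1). $\Box$

As usual, the examples are built from the following theorem.

**Fact C** (Maurey and Pisier (1976)). *Let $\dim B=\infty$, and let $r=p(B)$ or $r=q(B)$. For every $N$ there are unit vectors $e_1,\ldots,e_N\in B$ such that $\frac12\|a\|_r\le\|\sum_ia_ie_i\|\le2\|a\|_r$ for all $a\in\mathbb R^N$.*

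### 6.1 The positive parts of Theorem 2

**Part (b).** Under $(D_q)$ we can choose $t_k\to\infty$ and integers $m_k$ with $m_kG(t_k)\to0$ and $m_k\Phi_q(t_k)\to\infty$. By Lemma 6, (2.1) fails for every centering.

**Part (a), first assertion.** Suppose that $(D_p)$ fails, where $p=p(B)$. By Lemma 5 there is an $r\in[1,p]$ such that $B$ has type $r$ and $\Phi_r\le CG$ on $[1,\infty)$. Truncation and the type inequality give, for $t\ge1$,
$$\mathbb P\big\{\|S_n-n\,\mathbb EXI\{\|X\|\le t\}\|>t\big\}\le Cn\Phi_r(t)\le C_1nG(t).$$
Let $t_n$ be the least $t\ge1$ with $C_1nG(t)\le1/4$, and put $\delta_n=n\,\mathbb EXI\{\|X\|\le t_n\}$. Then $\mu_n\le t_n$ and $t_n\to\infty$. By (5.2), for large $n$,
$$nG(3\mu_n)\ge c\,nG(t_n/2)\ge c/(4C_1).$$
By Theorem 1, $X$ does not have LIL behavior with respect to this centering.

**Part (a), second assertion.** Let $R>0$ have tail $G$ satisfying $(D_p)$, where $p=p(B)$. If $p=2$, or if $R$ is bounded, take $X=\xi Rx$ for a unit vector $x$ and apply part (b) on the line.

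Now let $p<2$ and let $R$ be unbounded. For fixed $u$, the ratio $\mathbb ER^pI\{u<R\le t\}/\mathbb ER^pI\{R\le t\}$ is bounded away from zero for large $t$. So we can choose $0=t_0<t_1<\cdots\to\infty$ with
$$a_k:=\mathbb E(R/t_k)^pI\{t_{k-1}<R\le t_k\}>k^2G(t_k).$$
Put $m_k=\lceil k/a_k\rceil$, so that $m_kG(t_k)\le2/k$. Take unit vectors $e_{k,j}$, $j\le km_k^2$, as in Fact C with $r=p$. On the event $\{t_{k-1}<R\le t_k\}$ let $X=\xi Re_{k,J_k}$, where $J_k$ is an independent uniform index.

Let $T_k$ be the sum of those $X_i$, $i\le m_k$, whose norms lie in $(t_{k-1},t_k]$. With probability at least $1-1/k$, they involve distinct vectors $e_{k,j}$. By Chebyshev's inequality, the sum of the $p$th powers of their norms is at least $kt_k^p/2$ with probability at least $1-4/k$. Hence $\mathbb P\{\|T_k\|>t_k\}\to1$.

By symmetry, $\liminf\mathbb P\{\|S_{m_k}\|>t_k\}\ge1/2$. So (2.1) fails for $\delta_n=0$, and $X$ has intrinsic LIL behavior.

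Corollary 1 follows, because the tail $t^{-p}$ with $p<2$ satisfies $(D_p)$ but not $(D_2)$.

### 6.2 Theorem 3, (b) implies (a)

Suppose that $X$ has LIL behavior with respect to $\{\delta_n\}$, and put $r=1/a$. Consider the barriers
$$g_n=t(n/m)^a\ \ (n\le m),\qquad g_n=\infty\ \ (n>m).$$
At most $m(x/t\wedge1)^r$ terms of $g$ are smaller than $x$, so $\kappa(g)\le m\Phi_r(t)$. It suffices to find a sequence of pairs $(t,m)$ with
$$t\to\infty,\qquad m\Phi_r(t)\to0,\qquad\liminf\mathbb P\{Z(g)>1/4\}>0. \tag{6.1}$$
Indeed, $t^r\Phi_r(t)$ is positive and non-decreasing, so (6.1) implies $g_1^r=t^r/m\to\infty$. Theorem 5 then applies, and a minimum of multiples of such barriers has $\gamma_n/n^a$ non-decreasing.

*Case 1: $(D_r)$ fails.* Then $\Phi_r\le CG$. Take $t=3\mu_m$ along the subsequence provided by Theorem 1(b).

*Case 2: $(D_r)$ holds and $r>q(B)$.* Choose $q<r$ such that $B$ has cotype $q$. For $\lambda\ge1$,
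$$\Phi_r(\lambda s)\le\lambda^{-r}\Phi_r(s)+G(s),\qquad\Phi_q(\lambda s)\ge\lambda^{-q}\Phi_r(s).$$
By $(D_r)$, $\liminf\Phi_r/\Phi_q\le\lambda^{q-r}$ for every $\lambda$, so this liminf is zero. We can therefore arrange that $m\Phi_r(t)\to0$ and $m\Phi_q(t)\to\infty$. Lemma 6 gives (6.1).

*Case 3: $(D_r)$ holds, $r=2$ and $\dim B<\infty$.* Here $(D_2)$ is (2.5) with $p=0$. Lemmas 4 and 3 give (6.1).

### 6.3 The counterexamples

Let $\dim B=\infty$, and let $r\le q(B)$ be finite with $r\ge2$. Given positive exponents $\rho_k$, define $n_1=u_1=1$ and
$$n_{k+1}=2^kn_k,\qquad v_k=2^{k/\rho_k}u_k,\qquad u_{k+1}=n_{k+3}v_k.$$
Let $R$ have the continuous tail
$$G(t)=n_k^{-1}(u_k/t)^{\rho_k}\ \text{ on }[u_k,v_k],\qquad G(t)=n_{k+1}^{-1}\ \text{ on }[v_k,u_{k+1}].$$
Note that $\mathbb ER=\infty$, since $u_kG(u_k)\to\infty$. We say that $R$ has *level* $k$ if $R\in(u_k,v_k]$. This has probability at least $1/(2n_k)$.

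Take unit vectors $e_{k,j}$, $j\le2^kn_{k+2}^2$, as in Fact C with exponent $q(B)$. On level $k$ let $X=\xi Re_{k,J_k}$, where $J_k$ is an independent uniform index. Put $R_i=\|X_i\|$. We claim that almost surely, for all large $n$,
$$\|S_n\|\le7\Big(\sum_{i\le n}R_i^r\Big)^{1/r}. \tag{6.2}$$

By the Borel–Cantelli lemma, the following statements hold almost surely for all large $k$.

- No level $\ge k+2$ occurs among the first $n_{k+1}$ steps. The exceptional probability is at most $2^{-k-1}$.
- Level $k-1$ occurs among the first $n_k$ steps. The exceptional probability is at most $\exp(-2^{k-2})$.
- The steps of level $k$ among the first $n_{k+2}$ steps involve distinct vectors $e_{k,j}$. The exceptional probability is at most $2^{-k}$.

Let $n_k<n\le n_{k+1}$ with $k$ large. Each of the levels $k-1$, $k$, $k+1$ contributes at most $2(\sum_{i\le n}R_i^r)^{1/r}$ to $\|S_n\|$. The lower levels together contribute at most $n_{k+1}v_{k-2}=u_{k-1}\le\max_{i\le n}R_i$. This proves (6.2). In the rest of this subsection, $\delta_n=0$.

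**The second assertion of Theorem 2(b).** Let $2\le q<r\le q(B)$ and $\rho_k=q$. Then $\Phi_q(v_k)\ge(k\log2)\,G(v_k)$, so $(D_q)$ holds. Since $t^qG(t)$ is non-decreasing, we also have (5.2) and $\Phi_r\le\frac r{r-q}G$.

If $\Lambda(\gamma)<\infty$, it now follows from (3.3) that $\sum_n\Phi_r(\gamma_n)<\infty$. Hence $\sum_n(R_n/\gamma_n)^r<\infty$ a.s. Kronecker's lemma and (6.2) give $\Lambda(\gamma)=0$. So $X$ does not have LIL behavior.

**Theorem 3, (a) implies (b).** If $a>1/2$, the variable $\xi x$ with $x\ne0$ is a counterexample to (a). It remains to consider $\dim B=\infty$ and $a\ge1/q(B)$. Take $r=2\vee(1/a)$ and $\rho_k=k$. Then $G(2u_k)/G(u_k)=2^{-k}$. Thus (5.2) fails, hence so does (2.1), and $X$ has LIL behavior.

Suppose that $\gamma_n/n^a$ is non-decreasing and $\Lambda(\gamma)<\infty$. Then $\gamma_n^r/n$ is non-decreasing, and $\sum_n\mathbb P\{R^r\ge C\gamma_n^r\}<\infty$ for some $C$, by (3.3).

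We use the theorem of Feller (1946): if $Y_i$ are i.i.d. with $\mathbb E|Y_1|=\infty$, if $b_n/n$ is positive and non-decreasing, and if $\sum_n\mathbb P\{|Y_1|\ge b_n\}<\infty$, then $\sum_{i\le n}Y_i/b_n\to0$ a.s. Applying this to $Y_i=R_i^r$ and using (6.2), we find that $\Lambda(\gamma)=0$. So (a) fails. $\Box$

## 7. Proofs of Theorem 4 and its corollaries

In this section $\delta_n=0$.

### 7.1 Sufficiency

By (2.3), the $p$-regular sequences
$$g_n=t\max\{(n/m)^{1/2},(n/m)^{1/p}\} \tag{7.1}$$
are barriers. Counting the terms below a given level, we get $\kappa(g)\le m\Psi_p(t)$. We shall find a sequence of pairs $(t,m)$ with
$$t\to\infty,\qquad m\Psi_p(t)\to0,\qquad\liminf\mathbb P\{Z(g)>1/2\}\ge1/4. \tag{7.2}$$
Since $t^2\Psi_p(t)$ is positive and non-decreasing, (7.2) implies $g_1^2=t^2/m\to\infty$. Theorem 5 then gives the result, because a minimum of $p$-regular sequences is $p$-regular.

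Under $(A_p)$, relation (7.2) follows from Lemma 3.

Under $(B_p)$, take $t=\mathbb E\|S_m\|$ along a subsequence with $m\Psi_p(t)\to0$. By Lemma 1, $t\to\infty$. Put $S_m^\circ=\sum_{i\le m}X_iI\{\|X_i\|\le t\}$. By an inequality of de Acosta (1981), the variance of the norm of a sum of independent vectors $Y_i$ is at most $4\sum_i\mathbb E\|Y_i\|^2$. Hence
$$\mathbb E\|S_m-S_m^\circ\|\le mt\Psi_p(t),\qquad\operatorname{Var}\|S_m^\circ\|\le4mt^2\Psi_p(t).$$
So $\|S_m\|/t\to1$ in probability, which gives (7.2).

### 7.2 Necessity

We use the following special case of Theorem 5 in the arXiv version of Einmahl and Li (2008).

**Fact D.** *Let $\mathbb EX=0$. Suppose that $\gamma_n/\sqrt n$ is non-decreasing and unbounded, that $\gamma_n/n$ is non-increasing, and that $\sum_n\mathbb P\{\|X\|\ge\gamma_n\}<\infty$. If $\mathbb E\|S_n\|=o(\gamma_n)$ and*
$$\sum_n\frac1n\exp\Big(-\frac{\varepsilon\gamma_n^2}{nH(\gamma_n)}\Big)<\infty\qquad\text{for all }\varepsilon>0, \tag{7.3}$$
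*then $S_n/\gamma_n\to0$ a.s.*

Assume that $(A_p)$ and $(B_p)$ both fail, and let $\gamma$ be $p$-regular. We prove (2.2).

Since $\gamma_{kn}\ge\sqrt k\,\gamma_n$, the convergence of $\sum_nG(C\gamma_n)$ does not depend on $C>0$. In view of (3.3), we need only show that $\sum_nG(\gamma_n)<\infty$ implies $\Lambda(\gamma)=0$. Assume that this series converges. Then $\gamma_n^2/n\to\infty$, since otherwise $\mathbb E\|X\|^2<\infty$ and $(A_p)$ would hold.

Put $\nu(x)=1+\#\{n:\gamma_n<x\}$, so that $\mathbb E\nu(\|X\|)<\infty$. We have $\gamma_{\nu(x)}\ge x$. Comparing $\gamma_n$ with $\gamma_{\nu(x)}$ by means of $p$-regularity, we obtain
$$n(x/\gamma_n)^2\le\nu(x)\ \text{ if }x\le\gamma_n,\qquad n(x/\gamma_n)^p\le\nu(x)\ \text{ if }x>\gamma_n. \tag{7.4}$$
By dominated convergence, $n\Psi_p(\gamma_n)\to0$. Hence $n\Psi_p(\varepsilon\gamma_n)\to0$ for every $\varepsilon>0$. As $\Psi_p$ is non-increasing and $(B_p)$ fails, it follows that $\mathbb E\|S_n\|=o(\gamma_n)$.

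It remains to verify (7.3). For $j\ge1$ put
$$d_j=\gamma_{2^j},\qquad h_j=d_j^2/2^j,\qquad v_j=H(d_j)/h_j.$$
For $2^{j-1}<n\le2^j$ we have $nH(\gamma_n)/\gamma_n^2\le2v_j$. So it is enough to show that
$$\sum_j\exp(-\varepsilon/v_j)<\infty\qquad\text{for all }\varepsilon>0. \tag{7.5}$$
Write $w_j=2^j\Psi_p(d_j)=w_j'+w_j''$, where
$$w_j'=V(d_j)/h_j,\qquad w_j''=b_j\,\mathbb E\|X\|^pI\{\|X\|>d_j\},\qquad b_j=2^jd_j^{-p}=2^{j(1-p/2)}h_j^{-p/2}.$$
Both $h_j$ and $b_j$ are non-decreasing, and $w_j\to0$.

Call the non-empty sets $\{j:2^k\le h_j<2^{k+1}\}$, $k\in\mathbb Z$, *blocks*. They are finite intervals. A block is *long* if it has more than $l_0=\lceil4/(2-p)\rceil$ elements, and *short* otherwise. Let $\mathcal J$ be the set of last elements of all blocks, and $\mathcal J_1$ the set of last elements of the long blocks.

The numbers $h_j$, $j\in\mathcal J$, lie in distinct dyadic intervals. The sequence $b_j$ at least doubles within each long block. For fixed $x$, summing geometric series and using (7.4) therefore gives
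$$\sum_{j\in\mathcal J:\,d_j\ge x}x^2/h_j\le3\nu(x),\qquad\sum_{j\in\mathcal J_1:\,d_j<x}b_jx^p\le2\nu(x).$$
Integrating with respect to the law of $\|X\|$, we get
$$\sum_{j\in\mathcal J}w_j'<\infty,\qquad\sum_{j\in\mathcal J_1}w_j''<\infty. \tag{7.6}$$

If $i$ belongs to a short block with last element $j$, then $v_i\le2w_j'$. Such a block contributes at most $2l_0w_j'/\varepsilon$ to (7.5).

Next let $i$ belong to a long block with last element $j$. Discarding finitely many blocks, we may assume $d_i\ge1$. Let $A<\infty$ be the supremum in $(A_p)$. Since $h_j\le2h_i$ and $d_j/d_i\ge2^{(j-i)/2}$,
$$v_i\le\frac{A\,d_j^2\Psi_p(d_j)}{h_i\,LL(d_j/d_i)}\le\frac{2Aw_j}{LL(2^{(j-i)/2})}.$$
For all but finitely many blocks, $y:=\varepsilon/(2Aw_j)\ge4$. As $LL\ge1$, the contribution of such a block to (7.5) is at most
$$\sum_{l\ge0}\exp\big(-y\,LL(2^{l/2})\big)\le e^{-y/2}\sum_{l\ge0}\exp\big(-2LL(2^{l/2})\big)\le Cw_j.$$
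Now (7.5) follows from (7.6), and Fact D gives $\Lambda(\gamma)=0$.

Finally, let $B$ have type 2 and put $t=\mathbb E\|S_n\|$. Truncating at $t$ and centering, we obtain
$$t\le C\big(nV(t)\big)^{1/2}+2n\,\mathbb E\|X\|I\{\|X\|>t\}\le t\big\{C(n\Psi_p(t))^{1/2}+2n\Psi_p(t)\big\}.$$
So $n\Psi_p(t)$ is bounded away from zero, and $(B_p)$ fails. This completes the proof of Theorem 4. $\Box$

### 7.3 The corollaries

**Proof of Corollary 2.** Suppose that (2.4) holds, and put $\gamma_n=\sqrt{nh(n)}$. Then (2.3) holds for every $p\in[1,2)$. The sequence
$$\gamma_n'=n^{1/p}\sup_{m\ge n}\gamma_m/m^{1/p}$$
is $p$-regular, and $\gamma_n'\sim\gamma_n$ by Theorem 1.5.3 of Bingham, Goldie and Teugels (1987). By Theorem 4, $(A_p)$ or $(B_p)$ holds.

Conversely, let $p_k\in[1,2)$ increase strictly to 2. By (7.2), there is for each $k$ a barrier $g^{(k)}$ of the form (7.1), with $p=p_k$, such that
$$g_1^{(k)}\ge k,\qquad\kappa(g^{(k)})\le1/k,\qquad\mathbb P\{Z(g^{(k)})>1/2\}\ge1/5.$$
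Let $\gamma$ be given by Theorem 5. Then $h(n)=\gamma_n^2/n$ is non-decreasing.

For each $k$ we have $g_n^{(k+1)}/g_n^{(k)}\to0$ as $n\to\infty$. So any index $k(n)$ attaining the minimum in the definition of $\gamma_n$ tends to infinity. Since $\gamma_{2n}\le2^{1/p_{k(n)}}\gamma_n$, we get $h(2n)/h(n)\to1$. The linear interpolation of $h$ is therefore slowly varying, and a constant multiple of it satisfies (2.4). $\Box$

**Proof of Corollary 3.** A finite-dimensional space has type 2. The criterion thus follows from Corollary 2, Lemma 4, the last assertion of Theorem 4 and the Marcinkiewicz–Zygmund strong law. If $V$ is slowly varying, then
$$t^{2-p}\,\mathbb E\|X\|^pI\{\|X\|>t\}\le\sum_{j\ge0}2^{-j(2-p)}\big(V(2^{j+1}t)-V(t)\big)=o(V(t)),$$
by Potter's bounds and dominated convergence. $\Box$

## REFERENCES

Acosta, A. de (1981) Inequalities for $B$-valued random vectors with applications to the strong law of large numbers. *Ann. Probab.* **9**, 157–161.

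Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987) *Regular Variation.* Cambridge University Press.

Bollobás, B. (1986) *Combinatorics.* Cambridge University Press.

Einmahl, U. (1993) Toward a general law of the iterated logarithm in Banach space. *Ann. Probab.* **21**, 2012–2045.

Einmahl, U. and Li, D. (2005) Some results on two-sided LIL behavior. *Ann. Probab.* **33**, 1601–1624.

Einmahl, U. and Li, D. (2008) Characterization of LIL behavior in Banach space. *Trans. Amer. Math. Soc.* **360**, 6677–6693. arXiv:math/0608687.

Feller, W. (1946) A limit theorem for random variables with infinite moments. *Amer. J. Math.* **68**, 257–262.

Feller, W. (1968) An extension of the law of the iterated logarithm to variables without variance. *J. Math. Mech.* **18**, 343–355.

Heyde, C. C. (1969) A note concerning behaviour of iterated logarithm type. *Proc. Amer. Math. Soc.* **23**, 85–90.

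Kanter, M. (1976) Probability inequalities for convex sets and multidimensional concentration functions. *J. Multivariate Anal.* **6**, 222–236.

Kesten, H. (1972) Sums of independent random variables—without moment conditions. *Ann. Math. Statist.* **43**, 701–732.

Klass, M. (1976) Toward a universal law of the iterated logarithm I. *Z. Wahrsch. Verw. Gebiete* **36**, 165–178.

Kleitman, D. J. (1970) On a lemma of Littlewood and Offord on the distributions of linear combinations of vectors. *Adv. Math.* **5**, 155–157.

Kuelbs, J. (1985) The LIL when $X$ is in the domain of attraction of a Gaussian law. *Ann. Probab.* **13**, 825–859.

Kuelbs, J. and Zinn, J. (1983) Some results on LIL behavior. *Ann. Probab.* **11**, 506–557.

Ledoux, M. and Talagrand, M. (1988) Characterization of the law of the iterated logarithm in Banach spaces. *Ann. Probab.* **16**, 1242–1264.

Ledoux, M. and Talagrand, M. (1991) *Probability in Banach Spaces.* Springer, Berlin.

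Maurey, B. and Pisier, G. (1976) Séries de variables aléatoires vectorielles indépendantes et propriétés géométriques des espaces de Banach. *Studia Math.* **58**, 45–90.

Pruitt, W. (1981) General one-sided laws of the iterated logarithm. *Ann. Probab.* **9**, 1–48.

Rogozin, B. A. (1968) On the existence of exact upper sequences. *Theory Probab. Appl.* **13**, 667–672.
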